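# Ground states and stability of giant gravitons in Schrödinger holography

Claude

*Autonomous unpublished manuscript*

## Abstract

In the non-supersymmetric $Sch_5\times S^5$ background a spherical giant graviton can be lighter than the point graviton. We extend this comparison to all closed D3-brane probes, with arbitrary shape and worldvolume gauge field. We prove the bound $E\ge|J+S|$, where $J$ is the Hopf angular momentum and $S$ is the spin. At $S=0$ and fixed particle number the bound is sharp for every $J>0$. It is attained if and only if $J$ is a multiple of $N$, and we construct the corresponding ground states. We also derive the complete bosonic spectrum of the spherical giant in the full geometry. For $J<N$ this gives the exact stability threshold, and for $J\ge 7N/6$ it shows that the sphere is always unstable. Finally, we construct a family of $SO(3)$-invariant giants that is lighter than the sphere when $J\ge 3N/2$.

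## 1 Introduction

A graviton with large angular momentum in $AdS_5\times S^5$ can expand into a spherical D3-brane [1,2]. Supersymmetry makes this giant graviton a state of lowest energy at its charges, and its fluctuation frequencies are real [3]. It belongs to a large family of BPS branes built from holomorphic surfaces [4,5]. These are calibrated [6] and can carry electromagnetic waves [7,8].

In deformed backgrounds the usual procedure is to compare the round brane with the point graviton. Marginal deformations either keep the two degenerate [9,10] or favor the point graviton [11,12]. Dipole deformations can favor the giant [13].

Georgiou and Zoakos studied this question for the Schrödinger background, which is dual to a null dipole deformation of $\mathcal N=4$ SYM [14,15]. In the pp-wave limit they found a giant lighter than the point graviton and computed its fluctuations [16]. They observed there that an $l=2$ mode can become tachyonic at large deformation. In [17] they showed that the giant is also favored in the full geometry, by minimizing the energy with respect to its radius. To our knowledge, the other fluctuations of that solution have not been analyzed, and neither a lower bound on the energy nor the true ground state is known.

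We address these questions for the classical probe action. Let $J$ be the angular momentum along the Hopf fibre of $S^5$, $S$ the spin, $M>0$ the particle number and $\mu>0$ the deformation parameter. Our results are the following.

* Every closed D3-brane, connected or not, obeys $E\ge|J+S|$.
* For $S=0$ and any $J,M>0$, the infimum of the energy is exactly $J$. It is attained if and only if $J/N$ is an integer. The giant of [17] is a ground state only at $J=N$.
* For each $0<J<N$ there is a single critical value of $\mu M$, fixed by an explicit algebraic equation. The giant of [17] is linearly stable below it and unstable above it. For $J\ge7N/6$ it is always unstable.
* For $\mu M>|J-2N|$ there is a new giant graviton, with $E^2=J^2+\mu^2M^2-(\mu M-|J-2N|)^2$.

The paper is organized in the following way. Section 2 derives the Hamiltonian of a general D3-brane and expresses the spherical solution in terms of conserved charges. Section 3 proves the bound and settles when it is saturated. Section 4 contains the stability analysis, and section 5 the new family of giants. We conclude in section 6.

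## 2 D3-branes in the Schrödinger geometry

We combine the radial coordinate $Z$ and the five-sphere into $y\in\mathbb C^3$, with $|y|=Z$, and write $Y=(X^1,X^2,y)\in\mathbb R^8$. At unit radius the background of [17] is
$$
ds^2=\frac1{Z^2}\Big[2\,dT\,dV-\Big(|Y|^2+\frac{\mu^2}{Z^2}\Big)dT^2+|dY|^2\Big],\qquad B_2=\frac{\mu}{Z^2}\,dT\wedge\eta ,
$$
$$
F_5=-d\big(Z^{-4}\,dT\wedge dV\wedge dX^1\wedge dX^2\big)+4\,\mathrm{vol}(S^5). \tag{2.1}
$$
The Hopf vector is $\xi=iy$, and $\eta=\xi\cdot dy/Z^2$. The form $\omega=\frac12d\eta$ is the Kähler form of $\mathbb{CP}^2$, with $\int_{\mathbb{CP}^2}\omega\wedge\omega=\pi^2$. Dot products refer to the flat metric on $\mathbb R^8$, and $V$ is non-compact.

The probe action is the sum of the DBI and WZ terms, with tension $N/2\pi^2$. We measure all charges in units of $N$ and set $m=\mu M$. An unlabelled integral means $\frac1{2\pi^2}\int_\Sigma$, where the closed oriented three-manifold $\Sigma$ is the brane at fixed $T$.

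Let $\Pi^i$ be the electric displacement. Let $\mathcal P$ be the kinetic momentum, that is, the canonical momentum minus its $B_2$ and RR contributions. The DBI and WZ dynamics is equivalent to the constraints [18]
$$
\mathcal P^2+g_{ij}\Pi^i\Pi^j+\det(g_{ij}+\mathcal F_{ij})=0,\qquad \mathcal P_A\,\partial_iX^A+\mathcal F_{ij}\Pi^j=0,\qquad \partial_i\Pi^i=0, \tag{2.2}
$$
where $\mathcal F=F+B_2$ and $X^A$ runs over all ten coordinates. On a slice of constant $T$ we have $\mathcal F_{ij}=F_{ij}$.

We write $p=\mathcal P_V>0$ and $P=\mathcal P_Y$, and define
$$
e_i=\partial_iY,\qquad h_{ij}=e_i\cdot e_j,\qquad \Pi=\Pi^ie_i,\qquad B=\tfrac12\epsilon^{ijk}F_{jk}\,e_i .
$$
The first constraint becomes
$$
2p\,\mathcal P_T+\Big(|Y|^2+\frac{\mu^2}{Z^2}\Big)p^2+|P|^2+\frac{|\Pi|^2+|B|^2}{Z^4}+\frac{\det h}{Z^8}=0 .
$$
The field $B_2$ adds $\mu\,\xi\cdot\Pi/Z^4$ to the canonical momentum conjugate to $T$. Since $|\xi|=Z$, the $\mu$-dependent terms complete a square, and the energy is
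$$
E=\int\frac1{2p}\Big[|P|^2+p^2|Y|^2+\frac{|\hat\Pi|^2+|B|^2}{Z^4}+\frac{\det h}{Z^8}\Big]+\int\frac{dV\wedge dX^1\wedge dX^2}{Z^4},\qquad \hat\Pi=\Pi-\mu p\,\xi . \tag{2.3}
$$
The shift of $\Pi$ is the D3-brane analogue of the twisted boundary conditions that a TsT transformation induces for strings [19]. Similar light-cone Hamiltonians were used for giants on the plane wave in [20].

By a *configuration* we mean smooth data on $\Sigma$, with $p>0$ and $Z>0$, that obey the remaining constraints
$$
P\cdot e_i+p\,\partial_iV+F_{ij}\Pi^j=0,\qquad \partial_i\Pi^i=0 . \tag{2.4}
$$
Its conserved charges are
$$
M=\int p,\qquad J=\int\big(P\cdot\xi+\eta\wedge\omega\big),\qquad S=\int\big(X^1P_2-X^2P_1\big). \tag{2.5}
$$
The term $\eta\wedge\omega$ is the RR contribution, since its exterior derivative is $-\iota_\xi F_5$. The signs of the RR terms in (2.5) and (2.3) fix our orientation conventions for the brane and for the $X$-plane.

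### 2.1 Homogeneous branes

Let $\Sigma$ be a three-dimensional orbit of $SU(2)$ or $SO(3)$ in $S^5$, placed at $X=0$ and at constant $Z$ and $V$. Split $\xi=\xi_\parallel+\xi_\perp$ into tangent and normal parts. We take $p$ uniform, $P\propto\xi_\perp$, $F=0$ and $\Pi=\mu p\,\xi_\parallel$. These data satisfy (2.4), because an invariant vector field on a compact group is divergence-free.

Let $2\pi^2\mathcal V$ be the volume of the orbit in the unit sphere, $\mathcal W=\int\eta\wedge\omega$ and $b=|\xi_\perp|^2/Z^2$. Then
$$
E=\frac{1}{2MZ^2}\Big[\frac{(J-\mathcal W)^2}{b}+\mathcal V^2+m^2b\Big]+\frac{MZ^2}{2}.
$$
The minimum over $Z$ is at $Z^2=E/M$, where
$$
E^2=\frac{(J-\mathcal W)^2}{b}+\mathcal V^2+m^2b . \tag{2.6}
$$

Extremizing (2.6) over the orbits gives a solution of all the equations of motion. To see this, solve (2.4) for the tangential part of $P$ and vary $E$ at fixed $J$ and $M$.

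* A variation of $\Pi$ does not change $E$ at first order, because $\hat\Pi=-\mu p\,\xi_\perp$ is normal to the brane.
* Variations of $V$ and of the gauge potential enter $E$ quadratically. They change $J$ by $-\int\xi_\parallel^i(p\,\partial_i\delta V+\delta F_{ij}\Pi^j)=0$.
* For the remaining fields, homogeneity allows us to consider only invariant variations. These either enter quadratically, or are symmetries, or are already accounted for in (2.6).

For the three-sphere of radius $\rho$, put $x=\rho^2$ and $c=\sqrt{1-x}$. Then $\mathcal V^2=x^3$, $\mathcal W=x^2$ and $b=c^2$, so that
$$
E^2_{\rm sph}(x)=J^2+m^2+x\Big[\frac{(J-x)^2}{1-x}-m^2\Big]. \tag{2.7}
$$
Substituting $m=\Delta E$, with $\Delta=\mu/Z^2$, reproduces the Hamiltonian of [17]. We use $m$ because it is conserved, whereas $\Delta$ depends on the position of the brane. The point graviton is $x=0$, with $E_{\rm pt}^2=J^2+m^2$.

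It is convenient to introduce $\varepsilon=(x-J)/(xc^2)$ and $a=\varepsilon(\varepsilon+2)$. The critical points of (2.7) with $0<x<1$ are then given by
$$
J=x(1-\varepsilon c^2),\qquad m^2=a\,x^2,\qquad E^2=x^2(1+2\varepsilon^2c^2). \tag{2.8}
$$
Since $m>0$, either $\varepsilon>0$ or $\varepsilon<-2$.

For $0<J<1$ the minimum of (2.7) lies at $x>J$, so the giant of [17] has $\varepsilon>0$. At fixed $J$, the quantities
$$
\varepsilon c^2=1-\frac Jx,\qquad \varepsilon,\qquad m \tag{2.9}
$$
all increase with $x\in(J,1)$, and the last two run from $0$ to $\infty$. There is therefore exactly one such giant for each $m$. For $J>1$ all critical points have $\varepsilon<-2$.

## 3 The energy bound and the ground states

### 3.1 A sum of squares

Consider the two-form
$$
\Omega=Z^2\omega-Z\,dZ\wedge\eta-dX^1\wedge dX^2 . \tag{3.1}
$$
It defines an orthogonal complex structure $I$ through $\Omega(v,w)=Iv\cdot w$. This is the standard complex structure on the directions of $\mathbb C^3$ orthogonal to $y$ and $\xi$, while $I\xi=y$.

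The vector $K=-IY=\xi+X^1\partial_2-X^2\partial_1$ generates $J+S$, and $|K|=|Y|$. Its dual one-form is $K^\flat=Z^2\eta+\lambda$, with $\lambda=X^1dX^2-X^2dX^1$. Differentiation gives
$$
\frac{\Omega}{Z^4}=\frac12\,d\Big(\frac{\eta}{Z^2}\Big)-\frac{dX^1\wedge dX^2}{Z^4},\qquad
\frac{K^\flat\wedge\Omega}{Z^4}=\eta\wedge\omega-\frac12\,d\Big(\frac{\lambda\wedge\eta}{Z^2}\Big). \tag{3.2}
$$

Define the tangent vector density $W=W^ie_i$ by $W^i=\frac12\epsilon^{ijk}\Omega(e_j,e_k)$. For any one-form $\gamma$ we have $\gamma\wedge\Omega=\gamma(W)\,d^3\sigma$ and $\gamma\wedge F=\gamma(B)\,d^3\sigma$ on $\Sigma$. Since $|\Omega(v,w)|\le|v||w|$,
$$
|W|^2\le\det h . \tag{3.3}
$$
Where $\det h>0$, equality holds exactly when the tangent space contains a complex line.

We claim that every configuration satisfies
$$
E\mp(J+S)=\int\frac1{2p}\left[\Big|P\mp pK+\frac{W}{Z^4}\Big|^2+\frac{|B+I\hat\Pi|^2}{Z^4}+\frac{\det h-|W|^2}{Z^8}\right]. \tag{3.4}
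$$
The diagonal terms on the right give the first integral in (2.3). The cross terms are
$$
\mp\Big(P\cdot K+\frac{K\cdot W}{Z^4}\Big)+\frac{P\cdot W+\Omega(\hat\Pi,B)}{pZ^4}. \tag{3.5}
$$
By the second identity in (3.2), the first bracket integrates to $J+S$.

For the last term, contract (2.4) with $W^i$ and use $W^iF_{ij}\Pi^j=\Omega(\Pi,B)$. This gives
$$
P\cdot W=-p\,dV(W)-\Omega(\Pi,B).
$$
We also have $\Omega(\xi,B)=Z\,dZ(B)$. The last term of (3.5) is therefore the three-form
$$
-\frac{dV\wedge\Omega}{Z^4}-\mu\,\frac{dZ\wedge F}{Z^3}. \tag{3.6}
$$
By the first identity in (3.2), its first part integrates to the RR term of (2.3). Its second part is exact, because $dF=0$. This proves (3.4), and together with (3.3) it gives
$$
\boxed{E\ge|J+S|}\tag{3.7}
$$

At $\mu=0$ this is the supersymmetric bound behind [4–8]. For $\mu\neq0$ there is no supersymmetry algebra to enforce it. It holds because the only new cross term, the second part of (3.6), is a total derivative.

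### 3.2 Saturation requires integer $J$

Suppose that $E=J+S$. Then (3.4) implies
$$
P=pK-\frac W{Z^4},\qquad \hat\Pi=IB,\qquad |W|^2=\det h . \tag{3.8}
$$

We first show that $J$ comes entirely from the RR term. Contracting (2.4) with $\Pi^i/p$ and using the Gauss law gives $\int P\cdot\Pi/p=0$. Hence
$$
\mu\int P\cdot\xi=-\int\frac{P\cdot\hat\Pi}{p}=\int\Big(Y\cdot B+\frac{\Omega(B,W)}{pZ^4}\Big)=0 . \tag{3.9}
$$
In the last step, $Y\cdot B$ is the exact form $\frac12d|Y|^2\wedge F$, and $W$ lies in the kernel of the pullback of $\Omega$. Since $\mu\ne0$, we obtain $J=\int\eta\wedge\omega$.

Next, the projection $f:\Sigma\to\mathbb{CP}^2$ has rank at most two everywhere. This is clear where $\det h=0$. Elsewhere the tangent space $\mathcal T$ contains a complex line, so $\mathcal T+I\mathcal T$ has real dimension four. By (3.8) this space contains $\mu p\,\xi=\Pi-IB$, and hence also $I\xi=y$. The projection annihilates both $\xi$ and $y$, which proves the statement.

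Since $H_3(S^5,\mathbb Z)=0$, the image of $\Sigma$ in $S^5$ bounds a smooth integer four-chain $C$. Stokes' theorem gives
$$
J=\frac1{\pi^2}\int_C\omega\wedge\omega .
$$
Every three-form on $\mathbb{CP}^2$ pulls back to zero under $f$, so the projection of $C$ is an integral current without boundary. The constancy theorem [21] states that such a current of top dimension, on a closed connected oriented manifold, is an integer multiple of the manifold. As $\int_{\mathbb{CP}^2}\omega\wedge\omega=\pi^2$, we conclude that $J\in\mathbb Z$.

This restriction is an effect of the deformation. At $\mu=0$, equation (3.9) gives no condition, and spheres saturate the bound for all $0<J\le1$.

### 3.3 Ground states at integer $J$

Take any smooth algebraic curve of degree $d$ in $\mathbb{CP}^2$, and let $\Sigma$ be the union of the Hopf fibres above it. These are the shapes of Mikhailov's giants for homogeneous polynomials [4,5]. Their volume in the unit sphere is $2\pi^2d$. We set
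$$
X=0,\quad V=\text{const},\quad Z^2=\frac dM,\quad P=0,\quad F=0,\quad p=\frac{\sqrt{\det h}}{Z^5},\quad \Pi=\mu p\,\xi . \tag{3.10}
$$
The constraints hold because $\xi$ is a Killing vector of $\Sigma$. Here $W=\sqrt{\det h}\;\xi/Z$, so all three conditions (3.8) are satisfied. The particle number is $M$, the spin vanishes, and
$$
E=J=d\qquad\text{for all }\mu\text{ and }M. \tag{3.11}
$$

Off the constraint surface, the two sides of (3.4) differ only by a multiple of (2.4). The right-hand side has vanishing first variation at (3.10). The evolution generated by $E$ therefore equals the rotation generated by $J+S$, up to a reparametrization, and (3.10) is an exact stationary solution.

For $d=1$ it is the maximal sphere. For $d\ge2$ it lies strictly below the point graviton and below every sphere, since (2.7) then exceeds $J^2$.

### 3.4 Sharpness for every $J$

Fix $J,M>0$ and an integer $r>J$. Take $r$ spheres of the type in section 2.1, each with $x=J/r$, angular momentum $J/r$ and small particle number $\delta$. By (2.7), their total energy tends to $J$ as $\delta\to0$.

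Put the remaining particle number $M-r\delta$ on a three-torus of constant $|y_1|,|y_2|,|y_3|$, with uniform $p$, $P=0$, $F=0$ and $\Pi=\mu p\,\xi$. The vector $\xi$ is tangent to the torus and $\omega$ pulls back to zero, so this component has $\hat\Pi=0$ and $J=S=0$. At the optimal $Z$ its energy is $\mathcal V=4\pi|y_1y_2y_3|/Z^3$. This tends to zero as the torus shrinks onto a Hopf fibre.

Placing the components at different values of $V$ makes them disjoint. Combining this with sections 3.1–3.3, we have proved that at $S=0$
$$
\boxed{\ \inf E=J\ \text{ for all }J,M>0,\ \text{ and the infimum is attained if and only if }J\in\mathbb Z\ } \tag{3.12}
$$

## 4 Stability of the spherical giant graviton

For $J\ne1$ the sphere is not a ground state, but it may still be classically stable. We call it linearly stable if all its bosonic frequencies are real.

### 4.1 The spectrum

We use the static gauge $y=Z(\sqrt{1-\rho^2}\,e^{i\theta},\rho\,\hat n)$, with $\hat n\in S^3$. Then $\xi=\partial_\theta+\xi_3$, where $\xi_3$ is the Hopf vector of $S^3$. A prime denotes the derivative along $\xi_3$. If $j$ is the momentum conjugate to $\theta$, the corresponding kinetic momentum is $j-\rho^4$.

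The background (2.8) has $p=M$, $j=J$ and $\Pi=m\xi_3$. We abbreviate
$$
u=\frac{J-x^2}{c^2}=x(1-\varepsilon),\qquad g=1+2\varepsilon .
$$
We perturb by $Z\to Ze^{z}$, $\delta\rho=c\varrho$ and $p=M(1+q)$. From now on $\theta$ denotes the fluctuation of the angle, and the gauge potential $A$ is transverse.

The RR term in (2.3) is cubic in the fluctuations. The rest of the energy density is $\mathcal C/(2pZ^2)+p(Z^2+X^2)/2$. To second order, and dropping the total derivative $\delta\Pi\cdot\nabla\theta$,
$$
\begin{aligned}
\mathcal C={}&\frac{(j-\rho^4)^2}{1-\rho^2}+\rho^6+m^2(1-\rho^2)(1+q-\theta')^2\\
&+P_z^2+P_\varrho^2+Z^2|P_X|^2+\frac{|P_\parallel|^2}{x}+x\,|\delta\Pi-mq\,\xi_3|^2+x\,|\mathrm{curl}\,A|^2\\
&+m^2\Big(z'^2+\varrho'^2+\frac{|X'|^2}{Z^2}\Big)+x^2\Big(|\nabla z|^2+|\nabla\varrho|^2+c^2|\nabla\theta|^2+\frac{|\nabla X|^2}{Z^2}\Big).
\end{aligned}\tag{4.1}
$$
In the first line $j$ and $\rho$ include their fluctuations. Vector norms refer to the unit three-sphere.

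The gauge field can be decoupled by a canonical transformation. Define
$$
v=M\,\delta V+uc^2\theta+m\,\xi_3\cdot A,\qquad k=\delta j-uc^2q,
$$
and let $\mathcal E$ be the transverse part of $\delta\Pi-mq\,\xi_3$. The pairs $(v,q)$, $(\theta,k)$ and $(A,\mathcal E)$ are canonical. The constraint (2.4) gives
$$
P_\parallel=-\nabla v+m\,\mathcal L_{\xi_3}A,
$$
which is the orthogonal sum of a gradient and a transverse vector.

We expand in harmonics with Hopf derivative $in$. Scalar harmonics have $-\nabla^2=L\equiv l(l+2)$ and $n=-l,-l+2,\dots,l$. Let $\Lambda=L+an^2$, and take the time dependence to be $e^{-i\nu xT/E}$. The photon and the fields $X$ then have
$$
\nu_A^2=(l+1)^2+an^2\quad(l\ge1),\qquad \nu_X^2=\Lambda+1+2\varepsilon^2c^2, \tag{4.2}
$$
where $\pm(l+1)$ is the eigenvalue of the curl. Both expressions are positive.

Four coupled scalars remain. Let $H_2$ be the quadratic Hamiltonian, and put $s=q+2z$ and $\delta x=2\rho c\varrho$. The first line of (4.1), together with the variation of $pZ^2$, contributes to $2EH_2$ the amount
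$$
\frac{[\delta j-x(1+\varepsilon)\delta x]^2}{c^2}+xg\,\delta x^2+m^2c^2(q-\theta')^2-2m^2(q-\theta')\delta x-2\big[u\,\delta j+m^2c^2(q-\theta')\big]s+E^2s^2 .
$$
Using $E^2=(u^2+m^2)c^2+x^3$, this equals
$$
\frac{[k-x(1+\varepsilon)\delta x-2uc^2z]^2}{c^2}+m^2c^2(\theta'+2z)^2+2m^2(\theta'+2z)\delta x+x^3s^2-2x^2g\,s\,\delta x+xg\,\delta x^2 . \tag{4.3}
$$
By the Gauss law, the longitudinal part of $\delta\Pi-mq\,\xi_3$ adds $xm^2n^2q^2/L$.

For $l\ge1$ we introduce $\vartheta=c\,\theta$, $P_\vartheta=k/c$, $\varphi=\rho q/\sqrt L$ and $P_\varphi=-\sqrt L\,v/\rho$, together with
$$
\alpha=cz+\rho\varrho,\qquad \beta=\rho z-gc\varrho,\qquad \chi=(1-\varepsilon)cz+(1+\varepsilon)\rho\varrho .
$$
Collecting all terms gives
$$
2EH_2=P_z^2+P_\varrho^2+P_\varphi^2+(P_\vartheta-2x\chi)^2+x^2\,\mathcal U,
$$
$$
\mathcal U=\Lambda(z^2+\varrho^2+\varphi^2+\vartheta^2)+4\sqrt L\,\varphi\beta+4\beta^2+4a(\alpha^2+\alpha\vartheta')-4(ax+2\varepsilon gc^2)\varrho^2 . \tag{4.4}
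$$

The equations of motion are $\mathcal K(\nu)\Psi=0$ for $\Psi=(z,\varrho,\varphi,\vartheta)$. With $D=\Lambda-\nu^2$, and for real $\nu$, the Hermitian matrix $\mathcal K$ is given by
$$
\Psi^\dagger\mathcal K\Psi=D|\Psi|^2+4\,\mathrm{Re}\big[\sqrt L\,\bar\beta\varphi+i(\nu\bar\chi+an\bar\alpha)\vartheta\big]+4|\beta|^2+4a|\alpha|^2-4(ax+2\varepsilon gc^2)|\varrho|^2 .
$$
Eliminating $\varphi$ and $\vartheta$ leaves the Schur complement $4\mathcal N/D$, where
$$
\begin{aligned}
\mathcal N_{zz}&=\tfrac14D^2+ac^2D+(an^2-\nu^2)\,x-c^2\big[(1-\varepsilon)\nu+an\big]^2,\\
\mathcal N_{\varrho\varrho}&=\tfrac14D^2-2\varepsilon gc^2D+(an^2-\nu^2)\,g^2c^2-x\big[(1+\varepsilon)\nu+an\big]^2,\\
\mathcal N_{z\varrho}&=a\rho c\,\big(L-gn^2-2n\nu\big).
\end{aligned}\tag{4.5}
$$
Thus $\det\mathcal K=16\det\mathcal N$, and the remaining frequencies are the eight roots of
$$
\mathcal N_{zz}\,\mathcal N_{\varrho\varrho}=\mathcal N_{z\varrho}^2 . \tag{4.6}
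$$

For $l=0$, fixing the charges sets $q=\delta j=0$, and
$$
2EH_2=P_z^2+P_\varrho^2+4E^2z^2+4x^2\big[(1+\varepsilon)^2x+gc^2\big]\varrho^2 . \tag{4.7}
$$

Equation (4.6) passes three checks.

* At $\varepsilon=0$ it gives $|\nu|=l$ and $l+2$, the undeformed values [3].
* For $l=n=1$ it always has the root $\nu=1-\varepsilon$. This is the angular velocity of the brane, as the broken $SU(3)$ rotations require.
* As $x\to0$ the entry $\mathcal N_{z\varrho}$ vanishes. The two factors reproduce equations (3.15), (3.19) and (3.20) of [16], whose deformation parameter equals $g/(1-\varepsilon)$.

### 4.2 The instability

For $l=2$ and $n=\nu=0$ we find
$$
\frac{\det\mathcal N}{64}=(2+ac^2)(2-2\varepsilon gc^2)-a^2xc^2=4-\Phi, \tag{4.8}
$$
$$
\Phi=\varepsilon^2c^2\big[(\varepsilon+2)^2+6+3\varepsilon(\varepsilon+2)c^2\big]. \tag{4.9}
$$
At $n=0$, $\det\mathcal N$ is a real polynomial in $\nu^2$ that tends to $+\infty$ as $\nu^2\to-\infty$. If $\Phi>4$ it therefore has a root with $\nu^2<0$, and a quadrupole mode grows exponentially. This holds for either sign of $\varepsilon$.

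For $J>1$ we have $\varepsilon<-2$. Stability requires $6\varepsilon^2c^2\le4$, and then (2.8) gives
$$
J-1=c^2\big(|\varepsilon|x-1\big)<\frac{2(|\varepsilon|-1)}{3\varepsilon^2}<\frac16 .
$$
Hence every spherical giant with $J\ge7/6$ is unstable.

### 4.3 The exact threshold for $J<1$

We now show that $\varepsilon>0$ and $\Phi<4$ imply that all frequencies are real. This is immediate for (4.2) and (4.7).

For (4.6), it suffices to find, for each $(l,n)$, one real $\nu_0$ with $\mathcal K(\nu_0)\ge0$. Indeed, suppose $\mathcal K(\nu)\Psi=0$. Then $\Psi^\dagger\mathcal K(\cdot)\Psi$ is a real quadratic polynomial with negative leading coefficient, and it is non-negative at $\nu_0$. Both of its roots are therefore real, and $\nu$ is one of them. So we only need $D>0$ and $\mathcal N\ge0$ at $\nu_0$.

From (4.8) and (4.9), the assumption $\Phi<4$ gives
$$
\varepsilon gc^2<1,\qquad \varepsilon^2c^2<\tfrac25,\qquad a\rho c\le2\varepsilon . \tag{4.10}
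$$
The last inequality follows from $\rho c\le\frac12$ if $\varepsilon\le2$, and from $ac<2$ if $\varepsilon>2$.

For $n=0$ take $\nu_0=0$. The matrix $\mathcal N/L$ equals $L/4$ times the identity plus a matrix independent of $L$. It is positive at $l=2$ by (4.8), and hence for all even $l\ge2$.

The spectrum is symmetric under $(n,\nu)\to(-n,-\nu)$, so it remains to treat $n\ge1$. Take $\nu_0=n(1-\varepsilon)$ and put $t=L-3n^2$. Then
$$
D=t+2gn^2\ge2n+4\varepsilon n^2>0 .
$$
With $R=\frac14D^2-g^2n^2$, the entries (4.5) become
$$
\mathcal N_{\varrho\varrho}=R-2\varepsilon gc^2t,\qquad \mathcal N_{z\varrho}=a\rho c\,t,
$$
$$
\mathcal N_{zz}=R+4n^2\varepsilon(1+x)+4n^2\varepsilon^2(1-\varepsilon^2c^2)+c^2\big(aD-4n^2\varepsilon^2\big).
$$
Using (4.10) and $aD\ge8n^2\varepsilon^2$, we get $\mathcal N_{zz}>R$ and $|\mathcal N_{z\varrho}|\le2\varepsilon|t|$. It is therefore enough to show that both $R$ and $\mathcal N_{\varrho\varrho}$ are at least $2\varepsilon|t|$.

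* If $t=0$, then $\mathcal N_{\varrho\varrho}=R=g^2n^2(n^2-1)\ge0$.
* If $t<0$, then $n\ge2$ and $|t|\le2n(n-1)$. Hence
$$
\mathcal N_{\varrho\varrho}\ge R=\big(\tfrac D2-gn\big)\big(\tfrac D2+gn\big)\ge8\varepsilon n(n-1)>2\varepsilon|t| .
$$
* If $t>0$, then either $n\ge2$, or $n=1$ and $t\ge12$. In both cases
$$
R>\mathcal N_{\varrho\varrho}>R-2t\ge t\big(\tfrac t4+gn^2-2\big)>2\varepsilon t .
$$

This proves that for $0<J<1$
$$
\boxed{\ \text{the spherical giant is linearly stable if }\Phi<4\text{ and unstable if }\Phi>4\ } \tag{4.11}
$$

By the monotonicity of (2.9), $\Phi$ increases from $0$ to $\infty$ with $m$ at fixed $J$. There is thus a single threshold $m_*(J)$, determined by (2.8) and $\Phi=4$. Its limits are
$$
m_*\simeq\sqrt5\,J\quad(J\to0),\qquad m_*\simeq\Big(\frac4{1-J}\Big)^{1/3}\quad(J\to1). \tag{4.12}
$$
The first is the value at which the mode noticed in [16] becomes tachyonic.

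At the threshold, $\varepsilon>\frac12$ and $\varepsilon^2c^2\le\frac25$. The parameter of [17] then satisfies $\Delta^2=a/(1+2\varepsilon^2c^2)>25/36$. By (2.7), $\Delta=m/E$ increases with $m$. The giants with $J<1$ and $\Delta<1/\sqrt2$, to which [17] computed tunnelling, are therefore stable against all linear bosonic perturbations.

Being lighter than the point graviton does not, however, guarantee stability. For example, $J=\frac14$ and $m^2=\frac34$ give $x=\frac12$ and $\varepsilon=1$. This giant has $E^2=\frac12<E^2_{\rm pt}=\frac{13}{16}$, but $\Phi=\frac{39}{4}$.

## 5 A new family of giant gravitons

The ground state with $d=2$ extends to a family of connected solutions with non-integer $J$. Consider the $SO(3)$ orbits
$$
y=Ze^{i\theta}\big(\cos\zeta\;\hat n_1+i\sin\zeta\;\hat n_2\big),\qquad 0<\zeta<\frac\pi4, \tag{5.1}
$$
where $\hat n_1,\hat n_2$ are orthonormal vectors in $\mathbb R^3$. They are the intersections of the five-sphere with the quadrics $y_1^2+y_2^2+y_3^2=\text{const}$, so their shapes belong to the class of [4].

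In terms of the invariant one-forms of $SO(3)$, normalized by $\int_{SO(3)}\sigma_1\wedge\sigma_2\wedge\sigma_3=8\pi^2$, the orbit in the unit sphere has
$$
ds^2=\sin^2\!\zeta\,\sigma_1^2+\cos^2\!\zeta\,\sigma_2^2+\sigma_3^2,\qquad \eta=-\sin2\zeta\;\sigma_3 .
$$
Choosing the orientation with $\mathcal W>0$, we get $b=\cos^22\zeta$, $\mathcal V^2=4(1-b)$ and $\mathcal W=2(1-b)$. Equation (2.6) becomes
$$
E^2_{\rm q}(b)=\frac{(J-2)^2}{b}+4(J-1)+m^2b . \tag{5.2}
$$
For $m>|J-2|>0$ this has a minimum at $b=|J-2|/m$, which is an exact solution by section 2.1. Its dispersion relation is
$$
E^2_{\rm q}=4(J-1)+2m|J-2|=E^2_{\rm pt}-\big(m-|J-2|\big)^2 . \tag{5.3}
$$
It is lighter than the point graviton whenever it exists. As $J\to2$ it becomes the ground state (3.10) over a conic.

To compare it with the sphere, subtract (5.2) from (2.7):
$$
E^2_{\rm sph}(1-b)-E^2_{\rm q}(b)=\frac{(1-b^2)(b+2J-3)}{b}. \tag{5.4}
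$$
For $J\ge\frac32$ this is positive for all $0<b<1$, so the solution (5.3) lies below every sphere.

The new giant also lowers the critical deformation of [17]. For $1\le J\le2$, equation (2.7) shows that a sphere is lighter than the point graviton only if $m>2\sqrt{J-1}$, which is the critical curve found there. The solution (5.3) needs only $m>2-J$, a weaker condition for $J>4-2\sqrt2$.

## 6 Conclusions

The energy of a D3-brane in $Sch_5\times S^5$, minus its charge $J+S$, is a sum of non-negative terms, although the background has no supersymmetry. At zero spin this fixes the lowest possible energy for every $J$ and $M$. The deformation leaves that value unchanged, but allows it to be reached only when $J$ is a multiple of $N$. Away from $J=N$ the spherical giant is at best metastable, and for $J<N$ equation (4.11) locates the onset of its classical instability.

All statements concern the classical probe action, with the electric flux treated as continuous. The comparisons are made at fixed $J$, $S$ and $M$, with the $SU(3)$ charges left free.

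Several questions remain open. The minimizing sequence of section 3.4 is disconnected, so for connected branes at non-integer $J/N$ we have shown only that $E>J$. For spheres with $N<J<7N/6$ we have the full spectrum and a sufficient condition for instability, but not the exact threshold. We have not studied the fluctuations of the solutions (5.3) away from $J=2N$. Finally, (3.11) suggests that the dipole theory contains determinant-like operators whose dimension is independent of the deformation at leading order in $N$ and strong coupling. It would be interesting to identify them.
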